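# A short proof of future global existence for the Bianchi I Einstein–Boltzmann system with Λ > 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Nungesser proved that small Bianchi I solutions of the Einstein–Boltzmann system for Israel particles, with a positive cosmological constant, exist globally and isotropize. We give a short self-contained proof. It rests on one pointwise estimate for the collision operator, which is linear in the distribution function once the particle number is fixed. The proof uses no energy estimates and never differentiates the post-collision momenta. It also shows that global existence, geodesic completeness and isotropization hold without any smallness assumption.

## 1. Introduction

### 1.1 The system

We first describe collisions in an orthonormal frame. Identify $p\in\mathbb R^3$ with the four-vector $\mathbf p=(p^0,p)$, where $p^0=\sqrt{1+|p|^2}$. Let $\langle\cdot,\cdot\rangle$ be the Minkowski product of signature $(-+++)$. For $p,q\in\mathbb R^3$ put
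$$
\mathbf n=\mathbf p+\mathbf q,\qquad h=h(p,q)=\langle \mathbf p-\mathbf q,\mathbf p-\mathbf q\rangle^{1/2},\qquad s=-\langle\mathbf n,\mathbf n\rangle=4+h^2 .
$$
For $\omega\in\mathbb S^2$ the post-collision momenta are
$$
\mathbf p'=\mathbf p+2\langle\mathbf q,\Omega\rangle\Omega,\qquad \mathbf q'=\mathbf n-\mathbf p',\qquad
\Omega=\Big(\frac{n\cdot\omega}{\sqrt s},\ \omega+\frac{(n\cdot\omega)\,n}{\sqrt s\,(n^0+\sqrt s)}\Big). \tag{1}
$$
The collision operator for Israel particles, whose scattering kernel is $4/(hs)$, is $Q=Q^+-Q^-$ with
$$
Q^+(F,G)(p)=\iint\frac{F(p')G(q')}{p^0q^0\sqrt s}\,d\omega\,dq,\qquad
Q^-(F,G)(p)=\iint\frac{F(p)G(q)}{p^0q^0\sqrt s}\,d\omega\,dq .
$$

A Bianchi I metric has the form $-dt^2+g_{ab}(t)\,dx^adx^b$. We write the distribution function $f(t,p)$ in terms of the covariant momentum $p=(p_1,p_2,p_3)$, whose energy is $p_g^0=(1+g^{ab}p_ap_b)^{1/2}$. With $A=g^{1/2}$, the orthonormal components are $\hat p=A^{-1}p$, and $\hat f=f\circ A$. The collision operator becomes
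$$
Q_g^\pm(f,u)=Q^\pm(f\circ A,\,u\circ A)\circ A^{-1},\qquad Q_g=Q_g^+-Q_g^- . \tag{2}
$$
Since $d\hat q=(\det g)^{-1/2}dq$, this is exactly the operator of [1]. It does not depend on the choice of orthonormal frame, because (1) commutes with orthogonal maps.

The Einstein–Boltzmann system is
$$
\dot g_{ab}=2K_{ab},\qquad \dot K_{ab}=2K_a^{\,c}K_{bc}-3HK_{ab}+S_{ab}+\tfrac12(\rho-S)g_{ab}+\Lambda g_{ab}, \tag{3}
$$
$$
\partial_tf=Q_g(f,f), \tag{4}
$$
with the constraints
$$
9H^2-K_{ab}K^{ab}=2\rho+2\Lambda,\qquad \int f\,p_a\,dp=0 . \tag{5}
$$
Here $H=\frac13g^{ab}K_{ab}$, $S=g^{ab}S_{ab}$, and
$$
\rho=(\det g)^{-1/2}\int f\,p_g^0\,dp,\qquad S_{ab}=(\det g)^{-1/2}\int f\,\frac{p_ap_b}{p_g^0}\,dp .
$$
We assume $\Lambda>0$ and write $\gamma=\sqrt{\Lambda/3}$, $\sigma_{ab}=K_{ab}-Hg_{ab}$ and $|\sigma|^2=\sigma_{ab}\sigma^{ab}$.

*Initial data* are triples $(g_0,K_0,f_0)$ satisfying (5), with $g_0$ positive definite, $K_0$ symmetric, $f_0\ge0$, and initial Hubble variable $H_0>0$. The two sign conditions are implicit in Theorem 1 of [1], and its conclusion fails without them.

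Fix $k>4$. For continuous and $C^1$ functions of $p$, respectively, set
$$
\|f\|_0=\sup_p\,(1+|p|)^k|f(p)|,\qquad \|f\|_1=\|f\|_0+\sup_p\,(1+|p|)^{k+1}|\nabla f(p)| .
$$
A solution is *classical* if $g$, $K$ and $f$ are $C^1$ in all their variables. Uniqueness is meant among solutions for which $\|f(t)\|_0$ is locally bounded in $t$. This class contains the Sobolev class used in [1]; see (20).

### 1.2 The theorem and previous work

The norms used in [1] are
$$
\|f\|_{r,N}^2=\sum_{|\alpha|\le N}\int(1+|p|^2)^r\,e^{p_g^0}\,|\partial^\alpha f|^2\,dp .
$$

**Theorem 1** (Lee–Nungesser [1, Theorem 1]). *Let $k>5$ and $N\ge3$. Consider initial data at time $t_0$ with $H_0<(7/6)^{1/2}\gamma$. There is $\varepsilon>0$ such that, if $\|f_0\|_{k+1/2,N}<\varepsilon$, then (3)–(5) has a unique classical solution on $[t_0,\infty)$. The spacetime is future geodesically complete and $f\ge0$. There are constant matrices $\mathcal G_{ab}$ and $\mathcal G^{ab}$ such that*
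$$
H=\gamma+O(e^{-2\gamma t}),\qquad |\sigma|^2=O(e^{-2\gamma t}),
$$
$$
g_{ab}=e^{2\gamma t}\big(\mathcal G_{ab}+O(e^{-\gamma t})\big),\qquad g^{ab}=e^{-2\gamma t}\big(\mathcal G^{ab}+O(e^{-\gamma t})\big),
$$
$$
\hat f(t,\hat p)\le C\varepsilon\,(1+e^{2\gamma t}|\hat p|^2)^{-k/2}\,e^{-p_g^0/2}.
$$

The proof in [1] propagates the norms $\|f\|_{k,N}$. This requires bounds on the derivatives of the kernel and of $p',q'$ up to order $N$, which are taken from [2]. The asymptotics of the metric are taken from [7], and the two parts are joined by a global iteration. The same energy method was applied in [3] to all Bianchi types except IX, with $6/5$ in place of $7/6$. A scalar field was added in [4].

Two later papers use other methods for other kernels.

- The paper [5] treats small data for soft potentials in $L^\infty$, with a specially designed time-dependent weight. It differentiates the collision variables with respect to both the momentum and the metric.
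- The paper [6] treats small data for hard interactions with $\Lambda=0$ in $L^1$. It handles momentum derivatives by the chain rule of Cao and Li [8], and computes the metric derivatives of $p',q'$ explicitly.

A large-data result under different hypotheses on the kernel appears in [9]. Removing the smallness assumption for Israel particles is posed as a problem at the end of [1].

### 1.3 What is new

We prove the following theorem, which implies Theorem 1 in a few lines.

**Theorem 2.** *Let $k>4$, and consider initial data at $t=0$ with $\|f_0\|_1<\infty$.*

*(i) The system (3)–(5) has a unique classical solution on $[0,\infty)$. All future-directed causal geodesics are complete. For a positive definite matrix $\mathcal G$,*
$$
H-\gamma=O(e^{-3\gamma t}),\qquad |\sigma|^2=O(e^{-3\gamma t}),\qquad (e^{-2\gamma t}g)^{\pm1}=\mathcal G^{\pm1}+O(e^{-3\gamma t/2}).
$$
*Moreover $0\le f(t,p)\le C(1+|p|)^{-k}$.*

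*(ii) There is $\eta_0>0$, depending only on $\Lambda$, $k$ and $g_0$, with the following property. If $H_0^2\le\frac65\gamma^2$ and $f_0\le\eta\,(1+|p|)^{-k}e^{-p^0_{g_0}/2}$ with $0<\eta\le\eta_0$, then*
$$
f(t,p)\le2\eta\,(1+|p|)^{-k}e^{-p^0_{g(t)}/2}\qquad\text{for all }t\ge0 .
$$

To my knowledge part (i), which has no smallness assumption, is new. Two observations make the proof short.

1. The gain term satisfies $\|Q_g^+(f,f)\|_0\le C(\det g)^{-1/2}\|f\|_{L^1}\|f\|_0$, with $C$ unchanged when $g$ is rescaled. Since $\|f\|_{L^1}$ is conserved, the linear Gronwall inequality gives the global bound. This replaces the energy estimates.
2. By (2), the metric enters the collision operator only through a linear change of variables. Lipschitz dependence on $g$ therefore follows from a single momentum derivative, which Lorentz invariance supplies.

Several ingredients have antecedents. The argument for the metric is Wald's [10]. The identity (14) is a form of the chain rule of [8], obtained here directly from Lorentz invariance. The monotonicity of $p_g^0$ used for part (ii) comes from [1, 3]. Weighted pointwise bounds on the gain term go back to Carleman; see [11, 12] and, for the relativistic equation, [13]. Lemma 2 is modelled on the Newtonian change of variables in [14].

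All the estimates we need are proved below. The only outside tools are the contraction principle, Gronwall's inequality and the Sobolev embedding on a ball.

## 2. The collision operator in an orthonormal frame

The vector $\Omega$ in (1) is the image of $(0,\omega)$ under the boost taking $(1,0)$ to $\mathbf n/\sqrt s$. So $d\omega$ is surface measure on the unit sphere of the Euclidean space $\mathbf n^\perp$. Since $\langle\mathbf p,\Omega\rangle=-\langle\mathbf q,\Omega\rangle$, a collision reflects both $\mathbf p$ and $\mathbf q$ in the hyperplane $\Omega^\perp$.

This description is Lorentz invariant, and so is the measure $dq/q^0$. Hence, for every orthochronous Lorentz transformation $L$, acting on $\mathbb R^3$ through the mass shell,
$$
(Lp)^0\,Q(F,G)(Lp)=p^0\,Q(F\circ L,G\circ L)(p). \tag{6}
$$

For $q\neq p$, let $\theta\in[0,\pi/2]$ be the angle between the lines spanned by $\Omega$ and $\mathbf q-\mathbf p$ in $\mathbf n^\perp$. Its distribution under $d\omega$ is $4\pi\sin\theta\,d\theta$. By (1), the vectors $\mathbf p'-\mathbf p$ and $\mathbf q'-\mathbf p$ are the components of $\mathbf q-\mathbf p$ parallel and orthogonal to $\Omega$. This gives the Pythagorean relation (compare [15])
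$$
h(p,p')=h\cos\theta,\qquad h(p,q')=h\sin\theta . \tag{7}
$$

The next lemma collects standard facts.

**Lemma 1.**

(a) $h\le|p-q|\le\sqrt{p^0q^0}\,h$.

(b) $\max(|p|,|q|)\le2\max(|p'|,|q'|)$.

(c) *If $\|F\|_0<\infty$, then $\int Q(F,F)\,\phi\,dp=0$ for $\phi=1$, $p_a$ and $p^0$.*

*Proof.* (a) The first inequality holds because $h^2=|p-q|^2-(p^0-q^0)^2$. For the second, put $b=1+p\cdot q$. Then $h^2=2(p^0q^0-b)$, and
$$
|p-q|^2+|p\times q|^2=(p^0q^0)^2-b^2\le2p^0q^0(p^0q^0-b).
$$

(b) The function $e(r)=\sqrt{1+r^2}-1$ is increasing and convex on $[0,\infty)$, with $e(0)=0$. If $m=\max(|p'|,|q'|)$, conservation of energy gives $e(|p|)+e(|q|)\le2e(m)\le e(2m)$.

(c) Fix $\omega$ and apply (1) to arbitrary future timelike vectors $\mathbf p,\mathbf q$. The resulting map fixes $\mathbf n$, and acts on $\mathbf p-\mathbf q$ by a reflection depending only on $\mathbf n$. It is therefore an involution that preserves $d^4\mathbf p\,d^4\mathbf q$. It also preserves both masses. In terms of the mass $m$ we have $d^4\mathbf p=m\,dm\,dp/p^0$, so on the unit mass shells the map preserves $dp\,dq/(p^0q^0)$. Using this and the symmetry $p\leftrightarrow q$, we get
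$$
\int Q(F,F)\,\phi\,dp=\frac12\iiint\frac{F(p)F(q)}{p^0q^0\sqrt s}\big(\phi(p')+\phi(q')-\phi(p)-\phi(q)\big)\,d\omega\,dq\,dp=0 .
$$
The integrals converge absolutely because $k>4$. ∎

In the next two lemmas $p$ is fixed, and
$$
d\mu(q)=\frac{dq}{q^0\sqrt{s(p,q)}} .
$$
The useful feature of the Israel kernel is that $\mu$ scales in the variable $h$ exactly as Lebesgue measure scales in the radius.

**Lemma 2.** *Let $(z,\tau)$ stand for either $(p',\cos\theta)$ or $(q',\sin\theta)$. For every Borel function $\phi\ge0$,*
$$
\iint\phi(z,\theta)\,d\omega\,d\mu(q)=4\pi\int_0^{\pi/2}\!\!\int\phi(v,\theta)\,d\mu(v)\,\frac{\sin\theta}{\tau^3}\,d\theta .
$$

*Proof.* By Lorentz invariance we may take $p=0$. Neither side changes if $\phi(\cdot,\theta)$ is composed with a fixed rotation. Averaging over rotations, we may assume that $\phi(v,\theta)=\psi(h(p,v),\theta)$.

For $p=0$ we have $q^0=1+h^2/2$ and $|q|=h\sqrt s/2$. On radial functions, therefore,
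$$
d\mu=\frac{4\pi|q|\,dq^0}{\sqrt s}=2\pi h^2\,dh .
$$
By (7), the left side equals
$$
4\pi\int_0^{\pi/2}\!\!\int_0^\infty\psi(h\tau,\theta)\,2\pi h^2\,dh\,\sin\theta\,d\theta .
$$
The substitution $r=h\tau$ gives the right side. ∎

**Lemma 3** (main estimate). *Let $\delta>0$ and $\ell(p)=\delta+|p|$. If $0\le F\le M\ell^{-k}$, then*
$$
Q^\pm(F,F)\le C_k\,M\,\|F\|_{L^1}\,\ell^{-k},
$$
*where $C_k$ depends only on $k$.*

*Proof.* For $Q^-$ this is immediate, since $p^0q^0\sqrt s\ge2$.

For $Q^+$, let $q\ne p$. We claim that the two outgoing momenta $p',q'$ can be named $z,z^*$, in some order, so that
$$
\ell(p)\le8\,\ell(z^*)\,\min\{1,\ |z-p|/h\}. \tag{8}
$$
First name them so that $|z|\le|z^*|$. By Lemma 1(a) and (b),
$$
\ell(p)\le2\ell(z^*),\qquad h\le|p|+|q|\le4\ell(z^*).
$$
If $|z-p|\ge\ell(p)/2$, these two inequalities give (8). Otherwise $\ell(z)$ and $\ell(z^*)$ are both at least $\ell(p)/2$. In that case use (7) to rename them so that $|z-p|\ge h(p,z)\ge h/\sqrt2$. Then (8) holds again.

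Put $\lambda(v)=\sqrt{p^0v^0}$. By Lemma 1(a), $|z-p|\le\lambda(z)\,h(p,z)$. Bound $F(z^*)$ by $M\ell(z^*)^{-k}$, and use (7), (8) and $k\ge3$. This gives
$$
F(p')F(q')\le\frac{8^kM}{\ell(p)^k}\Big(F(p')\min\{1,\lambda(p')\cos\theta\}^3+F(q')\min\{1,\lambda(q')\sin\theta\}^3\Big). \tag{9}
$$

Integrate (9) against $d\omega\,d\mu(q)$. The left side gives $p^0Q^+(F,F)(p)$. On the right, apply Lemma 2 and bound the factor $\sin\theta$ in its numerator by $1$. In the first term, also replace $\theta$ by $\pi/2-\theta$. Each of the two terms in parentheses then contributes at most
$$
4\pi\int F(v)\int_0^{\pi/2}\min\Big\{\frac1{\sin\theta},\lambda(v)\Big\}^3d\theta\,d\mu(v)\ \le\ 3\pi^2\int F(v)\,\lambda(v)^2\,d\mu(v).
$$
Here we used $\sin\theta\ge2\theta/\pi$ and $\int_0^\infty\min\{1/x,\lambda\}^3dx=\frac32\lambda^2$. Finally $\lambda(v)^2d\mu(v)\le\frac12p^0\,dv$, and the factor $p^0$ cancels. ∎

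## 3. Dependence on the metric

**Lemma 4.** *For every positive definite $g$,*
$$
\|Q_g^\pm(f,f)\|_0\le C(\det g)^{-1/2}\,\|f\|_{L^1}\|f\|_0, \tag{10}
$$
$$
\|Q_g^\pm(f,u)\|_0\le C(\det g)^{-1/2}\,\|f\|_0\|u\|_0, \tag{11}
$$
*where $C$ depends only on $k$ and on a bound for the ratios of the eigenvalues of $g$. For $g,\tilde g$ in a compact set of positive definite matrices,*
$$
\|Q_g(f,u)\|_1\le C\big(\|f\|_1\|u\|_0+\|f\|_0\|u\|_1\big), \tag{12}
$$
$$
\|Q_g(f,f)-Q_{\tilde g}(f,f)\|_0\le C\,|g-\tilde g|\,\|f\|_1^2 . \tag{13}
$$

*Proof.* Let $a$ and $\kappa a$ be the smallest and largest eigenvalues of $A=g^{1/2}$. With $\delta=1/a$ we have
$$
a\,\ell(\hat p)\le1+|A\hat p|\le\kappa a\,\ell(\hat p).
$$
So Lemma 3, applied to $|f|\circ A$, gives (10).

Let $w=(1+|p|)^{-k}$. Then $|Q_g^\pm(f,u)|\le\|f\|_0\|u\|_0\,Q_g^\pm(w,w)$, so (10) implies (11). We also note that Lemma 1(b) gives $w(p')w(q')\le2^kw(q)$. This integrable majorant justifies the limits taken under collision integrals below.

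Now let $\|F\|_1$ and $\|G\|_1$ be finite. For $L$ in a compact set of Lorentz transformations, $1+|Lv|$ is comparable to $1+|v|$. Hence $F(Lv)$, $G(Lv)$ and their first derivatives with respect to $L$ are $O(w(v))$. The right side of (6) is therefore $C^1$ in $L$, and may be differentiated under the integral.

Taking $p=0$ in (6) and letting $L$ range over the boosts shows that $Q(F,G)$ is $C^1$. The boosts along the $i$-th axis are generated by $Z_i=p^0\partial/\partial p_i$. Differentiating (6) along them at the identity gives
$$
Z_iQ(F,G)=Q(Z_iF,G)+Q(F,Z_iG)-\frac{p_i}{p^0}\,Q(F,G). \tag{14}
$$
The norm $\|F\|_1$ is equivalent to $\|F\|_0+\sum_i\|Z_iF\|_0$. Thus (11) and (14) prove (12) for $g=I$.

For $B,\tilde B$ in a compact set of positive definite matrices, which we may take to be convex, the chain rule and the mean value theorem give
$$
\|f\circ B\|_j\le C\|f\|_j\quad(j=0,1),\qquad \|f\circ B-f\circ\tilde B\|_0\le C|B-\tilde B|\,\|f\|_1 . \tag{15}
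$$
By (2), this proves (12) in general.

For (13), put $\tilde A=\tilde g^{1/2}$, $F=f\circ A$ and $\tilde F=f\circ\tilde A$. The difference to be estimated equals
$$
\big[Q(F,F)\circ A^{-1}-Q(F,F)\circ\tilde A^{-1}\big]+\big[Q(F-\tilde F,F)+Q(\tilde F,F-\tilde F)\big]\circ\tilde A^{-1}.
$$
The matrices $A^{\pm1}$ depend smoothly on $g$. The first bracket is therefore bounded as required by (12) and (15), and the second by (11) and (15). ∎

## 4. Proof of Theorem 2

### Step 1. Local existence and uniqueness

Let $X_T$ be the Banach space of functions $f$ on $[0,T]\times\mathbb R^3$ such that $f$ and $\nabla_pf$ are continuous and the norm $\sup_t\|f(t)\|_1$ is finite. If $g(t)$ is continuous, then $Q_g$ is a bounded bilinear map on $X_T$. Boundedness is (12), and continuity in $(t,p)$ follows from (2), (14) and dominated convergence. Time integrals are taken pointwise in $p$.

Write $y=(g,K)$, and write (3) as $\dot y=E(y,f)$. The functions $p_g^0$ and $p_ap_b/p_g^0$, and their derivatives in $g$, are $O(1+|p|)$. Since $k>4$, the map $E$ is bounded and satisfies
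$$
|E(y,f)-E(\tilde y,\tilde f)|\le C\big(|y-\tilde y|+\|f-\tilde f\|_0\big) \tag{16}
$$
on sets where $g$, $g^{-1}$, $K$ and $\|f\|_0$ are bounded.

Choose a closed ball $\mathcal B$ about $y_0=(g_0,K_0)$ on which $g$ is positive definite. Let $y:[0,T]\to\mathcal B$ be continuous. For small $T$, independent of the path $y$, the map
$$
f\mapsto f_0+\int_0^tQ_g(f,f)\,dt'
$$
is a contraction of the ball of radius $\|f_0\|_1+1$ in $X_T$. Call its fixed point $f[y]$.

Suppose that $f$ and $\tilde f$ solve (4) for metrics $g$ and $\tilde g$, with the same datum. Then (11), (13) and Gronwall's inequality give
$$
\|f(t)-\tilde f(t)\|_0\le C\sup_{[0,t]}|g-\tilde g| . \tag{17}
$$
This uses bounds on $\|f\|_1$ and $\|\tilde f\|_0$, but no derivative of $\tilde f$.

By (16) and (17), the map
$$
y\mapsto y_0+\int_0^tE(y,f[y])\,dt'
$$
is a contraction of $C([0,T];\mathcal B)$ for small $T$. Its fixed point gives a classical solution of (3)–(4). The time $T$ depends only on bounds for $g_0$, $g_0^{-1}$, $K_0$ and $\|f_0\|_1$.

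Continue this solution to a maximal interval $[0,T_*)$ on which $\|f(t)\|_1$ is locally bounded. Let $(\tilde y,\tilde f)$ be any solution with the same data and with $\|\tilde f(t)\|_0$ locally bounded. By (16) and (17), the function $D(t)=\sup_{[0,t]}|y-\tilde y|$ satisfies $D(t)\le C\int_0^tD$ on compact intervals. Hence $\tilde y=y$, and then $\tilde f=f$.

### Step 2. Positivity

On a compact time interval, $Q_g^-(f,f)=\nu f$ with $\nu$ bounded. Therefore
$$
f(t)=e^{-\int_0^t\nu}f_0+\int_0^te^{-\int_{t'}^t\nu}\,Q_g^+(f,f)\,dt' .
$$
Let $f_-=\max(-f,0)$. Then $Q_g^+(f,f)\ge-Q_g^+(f_-,|f|)-Q_g^+(|f|,f_-)$. Since $f_0\geq0$, (11) gives $\|f_-(t)\|_0\le C\int_0^t\|f_-\|_0\,dt'$. Thus $f\ge0$.

### Step 3. The constraints

By Lemma 1(c), the integrals $\int f\,dp$ and $\int fp_a\,dp$ are constant. In particular the second constraint in (5) persists.

Put $J=g^{-1}K$, $P=(g^{ac}S_{cb})$ and $\beta=\frac12(\rho-S)+\Lambda$. We have $\frac d{dt}\log\det g=6H$ and $\partial_tp_g^0=-K^{ab}p_ap_b/p_g^0$. So (3) and Lemma 1(c) give
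$$
\dot J=-3HJ+P+\beta I,\qquad \dot\rho=-3H\rho-\operatorname{tr}(JP).
$$
The first equation implies
$$
3\dot H=-9H^2+S+3\beta,\qquad \tfrac d{dt}\operatorname{tr}J^2=-6H\operatorname{tr}J^2+2\operatorname{tr}(JP)+6H\beta .
$$
It follows that $\mathcal C=9H^2-\operatorname{tr}J^2-2\rho-2\Lambda$ satisfies $\dot{\mathcal C}=-6H\mathcal C$. Hence $\mathcal C\equiv0$. This is the first constraint, and it can be written as
$$
6(H^2-\gamma^2)=|\sigma|^2+2\rho . \tag{18}
$$

### Step 4. The metric

Since $\rho\ge0$ and $H_0>0$, (18) and continuity give $H\ge\gamma$. Using $S\ge0$ and (18) again,
$$
\dot H=-3(H^2-\gamma^2)+\tfrac12\rho-\tfrac16S\le-\tfrac32(H^2-\gamma^2)\le-3\gamma(H-\gamma).
$$
Therefore
$$
0\le H-\gamma\le(H_0-\gamma)e^{-3\gamma t},\qquad |\sigma|^2\le Ce^{-3\gamma t}.
$$

Let $\bar g=e^{-2\gamma t}g$. Then $\dot{\bar g}=2e^{-2\gamma t}\big(\sigma+(H-\gamma)g\big)$, so for every vector $v$,
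$$
|\dot{\bar g}(v,v)|\le Ce^{-3\gamma t/2}\,\bar g(v,v).
$$
Integrating this inequality gives
$$
C^{-1}I\le\bar g\le CI,\qquad|\dot{\bar g}|\le Ce^{-3\gamma t/2}. \tag{19}
$$
The constants in this step depend only on $\Lambda$, $g_0$ and an upper bound for $H_0$.

### Step 5. Global existence and asymptotics

By (19), the ratios of the eigenvalues of $g$ are bounded, and $(\det g)^{-1/2}\le Ce^{-3\gamma t}$. Since $\|f(t)\|_{L^1}=\|f_0\|_{L^1}$, (10) gives
$$
\|f(t)\|_0\le\|f_0\|_0+C\|f_0\|_{L^1}\int_0^te^{-3\gamma t'}\|f(t')\|_0\,dt' .
$$
Hence $\|f(t)\|_0\le\|f_0\|_0\exp(C\|f_0\|_{L^1})$ on $[0,T_*)$.

Suppose that $T_*<\infty$. By (19), the matrices $g$, $g^{-1}$ and $K$ are bounded on $[0,T_*)$. By (12) and the bound just proved,
$$
\|f(t)\|_1\le\|f_0\|_1+C\int_0^t\|f(t')\|_1\,dt',
$$
so $\|f(t)\|_1$ is bounded too. Step 1 then extends the solution beyond $T_*$, a contradiction. Thus $T_*=\infty$.

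By (19), $\bar g$ converges to a positive definite matrix $\mathcal G$, and $\bar g^{\pm1}=\mathcal G^{\pm1}+O(e^{-3\gamma t/2})$.

Consider a future-directed causal geodesic with affine parameter $r$ and mass $m\ge0$. Its covariant momenta $p_a$ are constant. By (19), the quantities
$$
\frac{dt}{dr}=(m^2+g^{ab}p_ap_b)^{1/2},\qquad \frac{dx^a}{dr}=g^{ab}p_b
$$
are bounded, so the geodesic is future complete. This proves (i).

### Step 6. The exponential weight

Assume the hypotheses of (ii). Since $H\le H_0$, we have $5H^2\le6\gamma^2$, and (18) gives $|\sigma|\le H$. Thus $K=Hg+\sigma$ is positive semidefinite, and $p_g^0$ is nonincreasing in $t$.

For $R\ge1$ put
$$
W=\min\{e^{p_g^0/2},R\},\qquad u=Wf .
$$
The weight $W$ is nonincreasing in $t$. By conservation of energy, it satisfies $W(p)\le W(p')W(q')$ in each collision. Integrate (4) in time, drop the loss term and multiply by $W(t,p)$. This gives
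$$
u(t)\le u(0)+\int_0^tQ_g^+(u,u)\,dt' .
$$
By (11) and (19),
$$
\|u(t)\|_0\le U(t):=\eta+C_0\int_0^te^{-3\gamma t'}\|u(t')\|_0^2\,dt',
$$
where $C_0$ depends only on $\Lambda$, $k$ and $g_0$. The function $U$ is finite and continuous, because $u\le Rf$.

Set $\eta_0=\gamma/(2C_0)$. As long as $U\le2\eta$, we have
$$
U\le\eta+\frac{4C_0\eta^2}{3\gamma}\le\frac53\eta .
$$
By continuity, $U\le2\eta$ for all $t$. Letting $R\to\infty$ proves (ii). ∎

## 5. Proof of Theorem 1

The system is autonomous, so we may take $t_0=0$. This changes only the constants in the conclusion.

The weight $(1+|p|)^re^{p_g^0/2}$ has a Lipschitz logarithm. Its values on a unit ball are therefore comparable, uniformly in the centre of the ball. The Sobolev embedding $H^3\subset C^1$ on unit balls gives
$$
(1+|p|)^r\,e^{p_g^0/2}\,\big(|f(p)|+|\nabla f(p)|\big)\le C_1\|f\|_{r,3}, \tag{20}
$$
where $C_1$ depends only on $r$ and a bound for $g^{-1}$.

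Apply (20) to $f_0$ with $r=k+\frac12$. The exponential factor dominates every power of $|p|$, so $\|f_0\|_1<\infty$. The bound on $f_0$ required in Theorem 2(ii) holds with $\eta=C_1\varepsilon$. Also $H_0^2<\frac76\gamma^2<\frac65\gamma^2$.

Choose $\varepsilon\le\eta_0/C_1$. This threshold depends only on $\Lambda$, $k$ and $g_0$. Theorem 2(i) gives existence, uniqueness, positivity, completeness and the four geometric estimates, with better rates than those required.

Finally, for $p=A\hat p$, (19) gives $|p|^2\ge C^{-1}e^{2\gamma t}|\hat p|^2$. So Theorem 2(ii) yields
$$
\hat f(t,\hat p)\le C\varepsilon\,(1+e^{2\gamma t}|\hat p|^2)^{-k/2}\,e^{-p_g^0/2}.
$$
This completes the proof. ∎

**Remark.** The dust-like behaviour in [1, Corollary 1] also holds for large data. By (18), $\rho=O(e^{-3\gamma t})$. If $k>5$, then (19) and Theorem 2(i) give
$$
|\hat S_{ij}|\le S\le Ce^{-5\gamma t}\int f\,|p|^2\,dp=O(e^{-5\gamma t}).
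$$
Since $\rho\ge(\det g)^{-1/2}\|f_0\|_{L^1}$, it follows that $\hat S_{ij}/\rho=O(e^{-2\gamma t})$ whenever $f_0\not\equiv0$.
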